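# Proof of ballistic heat transport in Umklapp-free nonlinear lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballistic heat transport has been observed numerically in the quartic Umklapp-free lattice of Yoshimura, Doi and Kitamura. We prove that the Green–Kubo conductivity of this lattice is ballistic, with or without on-site potential, for every nonlinearity strength β and temperature T except possibly at one value of βT. The proof rests on an exact formula: the overlap of heat flux and crystal momentum is the entropy per site minus the entropy of the zone-boundary mode. This overlap changes sign at the exceptional value. The formula also gives ballistic transport at all temperatures in the pinned chain with inverse-square quartic interactions. Without pinning, that chain has an additional factor of order $(\ln N)^{3/2}$. Finally, we construct Umklapp-free lattices with rapidly decaying interactions and prove $cN\le\kappa\le CN$ for their steady state between Langevin thermostats, at fixed weak nonlinearity and fixed temperature difference.

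## I. Introduction

A rod of length $N$ whose ends are held at two temperatures ordinarily carries a heat flux proportional to $1/N$. In one-dimensional lattices the conductivity often grows as $\kappa\propto N^\alpha$, but the flux still tends to zero as long as $\alpha<1$ [1]. The ballistic case $\alpha=1$ is familiar from harmonic [2] and integrable chains. For general nonlinear lattices, Peierls attributed thermal resistance to Umklapp processes alone [3].

Yoshimura, Doi and Kitamura tested this idea by constructing the *Umklapp-free lattice* (UFL) [4]. They inferred $\kappa\propto N$ from simulations of a truncated version at $\beta T\simeq0.1$. Later simulations found ballistic behavior at $\beta T=1$ [5] and examined cubic nonlinearities [6,7].

On the analytical side, Yoshimura and Doi showed that such lattices have a continuous symmetry and an additional first integral. They proved that the heat flux does not relax for a restricted class of initial conditions [8]. The most recent study [7] still presents the link between this integral and ballistic thermal transport as a possibility. (A related article [9], cited there, was not available to us.)

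A first integral forces ballistic transport only if its thermal overlap with the heat flux is extensive. In this paper we compute that overlap at arbitrary nonlinearity and show that it vanishes at exactly one value of $\beta T$. We also prove $\kappa\propto N$ far from equilibrium for a new family of Umklapp-free lattices.

The equilibrium results cover the closely related *pairwise interaction symmetric lattice* (PISL) [10] as well. Its exponent has been disputed, with both $\alpha\simeq1$ [11] and $\alpha\simeq0.71$ [12] reported.

Besides the first integral of Ref. [8], we use Mazur's inequality [13] and the entropy balance of thermostatted chains [14]. The relation between heat flux, crystal momentum and entropy is familiar in the kinetic theory of phonon gases [15]. Bounding a current by a pressure difference is an idea of Doyon, who applied it to quantum systems under assumptions on the transition regions [16].

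Section II defines the lattices, Sec. III defines the conductivities, and Sec. IV states the results. Section V concludes, and the appendices contain the detailed proofs.

## II. Lattice models

Let $N$ be even and $q_{n+N}=q_n$. For $\mu_0\ge0$, $\mu_1>0$, $\beta>0$ and $\eta=\pm1$, consider

$$H=\frac12\sum_{n=1}^Np_n^2+U,\qquad U=\frac12\sum_{n=1}^N\left[\mu_0q_n^2+\mu_1(q_{n+1}-\eta q_n)^2\right]+V, \tag{1}$$

$$V=\frac\beta4\sum_{n=1}^N\sum_{r=1}^\infty\frac{d_{n,r}^4}{r^2},\qquad d_{n,r}=q_{n+r}-(-1)^rq_n. \tag{2}$$

The case $\eta=1$ is the periodic UFL of Ref. [4]. The case $\eta=-1$ becomes the PISL under $(q_n,p_n)\to(-1)^n(q_n,p_n)$. The harmonic frequencies are given by $\nu_k^2=\mu_0+2\mu_1(1-\eta\cos k)$. Thus $\nu_\pi>0$ except in the PISL with $\mu_0=0$.

Write $q_n=N^{-1/2}\sum_ku_ke^{ikn}$ with $k\in(2\pi/N)\mathbb Z\cap(-\pi,\pi]$. For real $y$ define

$$\phi_\Lambda(y)=N^{-1/2}\sum_{|k|<\Lambda}u_ke^{iky},\qquad\phi=\phi_\pi .$$

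Appendix A shows that the quartic potential has the closed form

$$V=\frac{\pi\beta}{2N}\sum_{k_1+\dots+k_4=0}\Big(\pi-\max_j|k_j|\Big)u_{k_1}u_{k_2}u_{k_3}u_{k_4}=\frac{\pi\beta}2\int_0^\pi d\Lambda\int_0^N\phi_\Lambda^4\,dy. \tag{3}$$

Hence $U$ is invariant under continuous translations of $\phi$. The corresponding first integral [8] is the crystal momentum

$$P=-\sum_{n=1}^Np_n\,\phi'(n). \tag{4}$$

We also introduce the *smooth UFL*. It has the harmonic part of Eq. (1) on $\mathbb Z$, with $\eta=1$ and $\mu_0>0$, and the nonlinear potential

$$\epsilon\int_{\mathbb R}W(v(y))\,dy,\qquad v(y)=\sum_nw(y-n)q_n. \tag{5}$$

Here $w$ is real, and its Fourier transform $\hat w\in C^\infty(\mathbb R)$ is supported in $[-\pi,\pi]$. The function $W$ is smooth, $W(0)=W'(0)=0$, and each derivative of order at least one is bounded.

The interactions decay faster than any power. The term of order $m$ in Eq. (5) couples only wavenumbers with $k_1+\dots+k_m=0$, so Umklapp processes are absent at every order. An example is the Frenkel–Kontorova choice $W=1-\cos v$ with $\hat w=\exp[-1/(\pi^2-k^2)]$, in which all modes $|k|<\pi$ interact.

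## III. Setup for heat transport

For the ring (1), we share each bond energy equally between its two sites. The total heat flux, including its nonlinear part, is then

$$\mathcal J=-\frac{\mu_1}2\sum_n(p_{n+1}+\eta p_n)(q_{n+1}-\eta q_n)-\frac\beta2\sum_{r=1}^\infty\frac1r\sum_n\big(p_{n+r}+(-1)^rp_n\big)d_{n,r}^3. \tag{6}$$

The series converges because the inner sum is odd and periodic in $r$.

Let $\langle\cdot\rangle$ be the canonical average at temperature $T$. If $\nu_\pi=0$, the coordinate $u_\pi$ appears in none of $H$, $\mathcal J$, $P$, and we set it to zero. The Green–Kubo conductivity at observation time $\tau$ is

$$\kappa_N(\tau)=\frac1{NT^2}\int_0^\tau\Big(1-\frac t\tau\Big)\langle\mathcal J(t)\mathcal J(0)\rangle\,dt. \tag{7}$$

Transport is ballistic if $\kappa_N(\tau)$ is of order $\tau$ uniformly in $N$. With the usual cutoff $\tau\propto N$ [1], this is $\kappa\propto N$.

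For the smooth UFL we study the steady state directly. We fix $q_n=p_n=0$ outside $\{1,\dots,N\}$ and let

$$\ddot q_n=-\partial_{q_n}U-\gamma_n\dot q_n+\sqrt{2\gamma_nT_n}\,\zeta_n(t), \tag{8}$$

where $U$ is the total potential and the $\zeta_n$ are independent unit white noises. Fix any $a\in(0,1)$, and put $n_0=\lfloor N^a\rfloor$ and $\ell=\sqrt{n_0}$. The first $n_0$ sites have $T_n=T_H$, and the last $n_0$ have $T_n=T_L$. The friction is graded,

$$\gamma_n=\gamma_{N+1-n}=\ell^{-1}e^{-n/\ell}\qquad(1\le n\le n_0),$$

and it vanishes on all other sites.

A *steady state* is any limit point of the time-averaged distributions, starting from a nondegenerate Gaussian. In such a state we define

$$J=\sum_{n\le n_0}\gamma_n\big(T_H-\langle p_n^2\rangle\big),\qquad\kappa=\frac{NJ}{T_H-T_L}. \tag{9}$$

Throughout, $c$ and $C$ are positive constants independent of $N$ and $\tau$.

## IV. Results

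Let $s$ be the entropy per site of the lattice (1) in the limit $N\to\infty$. Let $s_\pi=1+\ln(2\pi T/\nu_\pi)$ be the entropy of a harmonic oscillator of frequency $\nu_\pi$.

**Theorem 1.** *Consider the UFL with $\mu_0\ge0$ or the PISL with $\mu_0>0$.*

*(a) The difference $\Delta=s-s_\pi$ exists and is a continuous, strictly decreasing function of $g=\beta T$. Moreover,*

$$\lim_{N\to\infty}\frac{\langle\mathcal JP\rangle}{NT^2}=\Delta. \tag{10}$$

*(b) For all $\tau>0$,*

$$\Big[\frac{\nu_\pi^2\Delta^2}{2\pi^2}-o(1)\Big]\tau\le\kappa_N(\tau)\le C\tau, \tag{11}$$

*where $o(1)$ is independent of $\tau$ and vanishes as $N\to\infty$.*

*(c) In the PISL, $\Delta<0$ for all $g$. In the UFL, $\Delta$ has exactly one zero $g_*$. For $\mu_1=1$, we have $0.1<g_*<1$ if $\mu_0=0$, and $g_*>0.1$ if $\mu_0=1$.*

Parts (a) and (c) are proved in Appendices B and C. To obtain (b), let $\bar{\mathcal J}=\tau^{-1}\int_0^\tau\mathcal J\,dt$, so that $\kappa_N(\tau)=\tau\langle\bar{\mathcal J}^2\rangle/2NT^2$. Conservation of $P$ gives $\langle\bar{\mathcal J}P\rangle=\langle\mathcal JP\rangle$. The Schwarz inequality then yields [13]

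$$\frac{\langle\mathcal JP\rangle^2}{\langle P^2\rangle}\le\frac{2NT^2}{\tau}\kappa_N(\tau)\le\langle\mathcal J^2\rangle. \tag{12}$$

The virial identity reads

$$\sum_k\nu_k^2\langle|u_k|^2\rangle+4\langle V\rangle=NT. \tag{13}$$

Since $k^2\le\pi^2\nu_k^2/\nu_\pi^2$ in both lattices,

$$\langle P^2\rangle=T\sum_{|k|<\pi}k^2\langle|u_k|^2\rangle\le\pi^2NT^2/\nu_\pi^2 .$$

Together with Eq. (10), this proves the lower bound. The upper bound follows from Eqs. (A3) and (B1).

Because Eq. (11) holds for every $\tau$, it does not depend on the order of the limits $N\to\infty$ and $\tau\to\infty$. Part (c) shows that it applies at the mean temperature of both cases in Ref. [4], and at the parameters of Ref. [5]. These two studies lie on opposite sides of $g_*$: the persistent heat flux is parallel to the crystal momentum in the first and antiparallel in the second.

**Theorem 2.** *For the PISL with $\mu_0=0$, any $\beta,T>0$, all large $N$ and all $\tau>0$,*

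$$c\,\tau(\ln N)^{3/2}\le\kappa_N(\tau)\le C\,\tau(\ln N)^{3/2}. \tag{14}$$

The proof is in Appendix D. The Green–Kubo exponent of the untruncated periodic PISL is therefore $\alpha=1$ with or without pinning, up to this logarithm.

**Theorem 3.** *Fix a smooth UFL and temperatures $T_H>T_L>0$. There is $\epsilon_0>0$, independent of $N$, such that for $0\le\epsilon\le\epsilon_0$ and all large $N$, steady states exist and each satisfies*

$$cN\le\kappa\le CN. \tag{15}$$

The proof is in Appendix E. If the flux were small, each thermostat would be close to equilibrium, and the phonon pressures at the two ends would differ. An Umklapp-free bulk cannot balance that difference, however long it is.

## V. Conclusions

We proved that the quartic UFL is ballistic in the Green–Kubo sense whenever $\beta T\ne g_*$, and we determined the Green–Kubo scaling of the PISL. For the smooth UFL we proved that the steady flux stays bounded away from zero as $N\to\infty$, which is the absence of bulk resistance asserted by Peierls.

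Two questions remain open. First, Theorem 3 uses bounded nonlinear forces and graded thermostats, so it does not cover the thermostatted quartic chain simulated in Ref. [4]. Second, at $\beta T=g_*$ the overlap (10) vanishes. We conjecture that transport is not ballistic at that point, although Umklapp processes are absent.

## Appendix A: Derivation of the potential and flux formulas

The mode $k=\pi$ drops out of $d_{n,r}$. We therefore consider $|k_j|<\pi$ with $K=k_1+\dots+k_4\in\{0,\pm2\pi\}$. Put $x_j=k_1+k_j$ for $j=2,3,4$, and $\bar k=\max_j|k_j|$. Then

$$\sum x_j=2k_1+K,\qquad\sum x_j^2-\sum k_j^2=2k_1K .$$

The coefficient of $N^{-1}u_{k_1}\cdots u_{k_4}$ in $\sum_nd_{n,r}^4$ is

$$\Gamma_r=\prod_{j=1}^4\big(e^{ik_jr}-(-1)^r\big)=2+2\sum_{j=2}^4\cos rx_j-2(-1)^r\sum_{j=1}^4\cos rk_j .$$

We use the series

$$\sum_{r\ge1}\frac{\cos rx}{r^2}=\frac{\pi^2}6-\frac{\pi|x|}2+\frac{x^2}4,\qquad\sum_{r\ge1}\frac{x\sin rx}r=\frac{\pi|x|-x^2}2\qquad(|x|<2\pi),$$

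$$\sum_{r\ge1}\frac{(-1)^r\cos rx}{r^2}=\frac{x^2}4-\frac{\pi^2}{12},\qquad\sum_{r\ge1}\frac{(-1)^rx\sin rx}r=-\frac{x^2}2\qquad(|x|<\pi).$$

They give

$$\sum_r\Gamma_r/r^2=2\pi^2-\pi\sum|x_j|+k_1K. \tag{A1}$$

If $K=2\pi$, all $x_j$ are positive and (A1) vanishes, as found in Ref. [4]. The case $K=-2\pi$ follows by reflection. If $K=0$, relabel so that $|k_1|=\bar k$. No $x_j$ then has the sign opposite to $k_1$, so $\sum|x_j|=2\bar k$ and (A1) equals $2\pi(\pi-\bar k)$. This proves Eq. (3).

Averaging over the momenta gives $\langle\mathcal JP\rangle=T\langle Y\rangle$, where $Y$ is $\mathcal J$ with $p_n$ replaced by $-\phi'(n)$. The quadratic part of $Y$ is $\frac12\sum_kk(\partial_k\nu_k^2)|u_k|^2$. After symmetrization, its quartic coefficient is $(\beta/8N)\sum_r\tilde\Gamma_r/r$, where

$$\tilde\Gamma_r=\sum_jik_j\big(e^{ik_jr}+(-1)^r\big)\prod_{l\ne j}\big(e^{ik_lr}-(-1)^r\big).$$

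Terms with $K\ne0$ have zero mean, because the Gibbs measure is invariant under continuous translations of $\phi$. For $K=0$, $\tilde\Gamma_r$ is twice the $r$-derivative of $\Gamma_r$ with the sign $(-1)^r$ held fixed. Thus

$$\tilde\Gamma_r=-4\sum x_j\sin rx_j+4(-1)^r\sum k_j\sin rk_j,\qquad\sum_r\tilde\Gamma_r/r=-4\pi\bar k .$$

Comparison with Eq. (3) gives

$$\frac{\langle\mathcal JP\rangle}T=\Big\langle\frac12\sum_kk(\partial_k\nu_k^2)|u_k|^2+V-Q\Big\rangle,\qquad Q=\frac{\pi^2\beta}2\int_0^N\phi^4dy. \tag{A2}$$

Finally, write $\mathcal J=\sum p_nj_n(q)$. Put $z_n=(-1)^nq_n$ and $(\mathsf hz)_n=\sum_{r\ge1}(z_{n+r}-z_{n-r})/r$. The nonlinear part of $j_n$ is

$$\pm\frac\beta2\left[\mathsf h(z^3)-3z\,\mathsf h(z^2)+3z^2\,\mathsf hz\right]_n .$$

By M. Riesz's theorem [17], the discrete Hilbert transform $\mathsf h$ is bounded in the $p$-norm for $1<p<\infty$, uniformly in the period. Hölder's inequality therefore gives $\sum j_n^2\le C\sum(q_n^2+q_n^6)$.

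Since $U$ is convex, all marginals of the Gibbs measure are log-concave [18]. A log-concave variable satisfies $\langle|X|^p\rangle\le C_p\langle X^2\rangle^{p/2}$ [19]. Hence

$$\langle\mathcal J^2\rangle\le CN(m_2+m_2^3),\qquad m_2=\langle q_n^2\rangle. \tag{A3}$$

## Appendix B: Properties of the entropy

We assume $\nu_\pi>0$ in this appendix and the next. Define

$$Z_N=\int e^{-U/T}dq,\qquad\varphi_N=\frac1N\ln Z_N+\frac12\ln\frac{\nu_\pi^2}{2\pi T},\qquad s_0=\int_{-\pi}^\pi\frac{dk}{2\pi}\ln\frac{\nu_\pi}{\nu_k}.$$

By scaling, $\varphi_N$ depends on $\beta$ and $T$ only through $g$.

### 1. Thermodynamic limit

Consider the ring, or an open segment that retains only its internal bonds. For $z=(q_n,q_{n+1})$ let

$$U_0=\frac{\mu_0}2|z|^2+\frac{\mu_1}2(q_{n+1}-\eta q_n)^2+\frac\beta4(q_{n+1}+q_n)^4 .$$

The remainder $U-U_0$ is even and convex. The marginal density of $z$ is thus $e^{-U_0/T}$ times an even log-concave function, and that function is nonincreasing along rays. Integration by parts gives $\langle z\cdot\nabla U_0\rangle\le2T$. Since $z\cdot\nabla U_0\ge c|z|^2-C$, log-concavity yields

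$$\langle|q_n|^p\rangle\le C_p \tag{B1}$$

uniformly in the length.

Let $Z_N^o$ be the partition function of the open segment. All bond energies are nonnegative, so $Z^o_{N+N'}\le Z^o_NZ^o_{N'}$ for $N,N'\ge2$. Hence $N^{-1}\ln Z_N^o$ converges. The limit is finite because $U\le CN$ on the unit cube.

Jensen's inequality and (B1) give

$$0\le\ln Z_N^o-\ln Z_N\le C\sum_r\frac{\min(r,N)}{r^2}=O(\ln N).$$

Thus $\varphi_N$ has a limit $\varphi$. Also $Z_N\le(Z_2^o)^{N/2}$, which shows that $\varphi\to-\infty$ as $g\to\infty$.

### 2. Monotonicity

We have $g\varphi_N'=-\langle V\rangle/NT$ and $g^2\varphi_N''=\mathrm{Var}(V)/NT^2$. The Brascamp–Lieb inequality [18] states that

$$\mathrm{Var}(V)\le T\langle\nabla V\cdot(\nabla^2U)^{-1}\nabla V\rangle .$$

Homogeneity gives $(\nabla^2V)q=3\nabla V$ and $q\cdot(\nabla^2V)q=12V$. By the Schwarz inequality, $(x\cdot\nabla V)^2\le\frac43V\,x\cdot(\nabla^2U)x$ for every vector $x$. Therefore $\mathrm{Var}(V)\le\frac43T\langle V\rangle$. The case $\mu_0=0$ follows by continuity at fixed $N$. Using also Eq. (13),

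$$0\le-g\varphi_N'\le\tfrac14,\qquad0\le g\varphi_N''\le-\tfrac43\varphi_N'. \tag{B2}$$

Consequently $\varphi$ is convex, its derivative is locally Lipschitz, and $\varphi_N'\to\varphi'$. Convexity and $\varphi\to-\infty$ force $\varphi'<0$ everywhere.

The free energy per site is $-T\ln(2\pi T/\nu_\pi)-T\varphi$. Hence the entropy per site converges, and

$$\Delta=\varphi+g\varphi'. \tag{B3}$$

By (B2), $\Delta'\le\frac23\varphi'<0$ almost everywhere. So $\Delta$ is strictly decreasing, and $\Delta\le\varphi\to-\infty$.

### 3. Sign of the entropy difference

For $\mu_0>0$, positivity of $V$ gives $\varphi\le s_0$. In the PISL $s_0<0$, and therefore $\Delta<0$.

In the UFL $s_0>0$. Compare it with a harmonic lattice of on-site coefficient $\mu>0$, with frequencies $\tilde\nu_k$ and covariances $Tb\rho^{|r|}$. Jensen's inequality gives

$$\varphi\ge\int_{-\pi}^\pi\frac{dk}{2\pi}\ln\frac{\nu_\pi}{\tilde\nu_k}+\frac{(\mu-\mu_0)b}2-3gb^2\sum_r\frac{[1-(-\rho)^r]^2}{r^2}. \tag{B4}$$

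Letting $g\to0$ and then $\mu\downarrow\mu_0$ shows that $\varphi(0+)\ge s_0$. By (B2) and convexity,

$$\Delta\ge\max\{\varphi-\tfrac14,\;2\varphi-\varphi(0+)\}.$$

Thus $\Delta>0$ for small $g$, and $\Delta$ has exactly one zero.

Now take $\mu=\mu_1=1$. Then $b=1/\sqrt5$, $\rho=(3-\sqrt5)/2$, and the mean of $\ln\tilde\nu_k$ is $\ln[(1+\sqrt5)/2]<0.482$. The sum in (B4) is at most $\pi^2/6+2\rho+\rho^2/(1-\rho^2)<2.58$. At $g=0.1$ we obtain

$$\Delta>0.804-0.482-0.310>0\qquad(\mu_0=1),$$

$$\Delta>0.693-0.482+0.223-0.155-0.25>0\qquad(\mu_0=0).$$

It remains to treat $\mu_0=0$ and $\mu_1=\beta=T=1$. Put $c_k=\langle|u_k|^2\rangle$. An even log-concave law is a mixture of centered uniform laws, so for any $t$,

$$\langle\phi_\Lambda^4\rangle\ge\tfrac95\langle\phi_\Lambda^2\rangle^2\ge\tfrac95\big(2t\langle\phi_\Lambda^2\rangle-t^2\big).$$

Choose $t=20\Lambda/9\pi^3$ and use $\nu_k^2\ge4k^2/\pi^2$. Equations (3) and (13) give

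$$\frac1N\sum_k\Big(8-\frac{4k^2}{\pi^2}\Big)c_k\le1+\frac{160}{27\pi^2}<1.601 .$$

A Gaussian maximizes entropy at given covariance, so $2\Delta\le\limsup N^{-1}\sum_k\ln(4c_k)$. Concavity of the logarithm then gives

$$2\Delta\le\ln0.8005-\int_0^1\ln(1-x^2/2)\,dx<-0.222+\tfrac16+\tfrac1{20}<0 .$$

This proves Theorem 1(c).

## Appendix C: Proof of the overlap formula

We let the length of the ring vary continuously. For real $L\ge2$, keep the $m$ modes $k=2\pi j/L$ with $|k|<\pi$. Define $V$ and $Q$ by Eqs. (3) and (A2) with $L$ in place of $N$, and set

$$U_L=\frac12\sum_k\nu_k^2|u_k|^2+V,\qquad\Phi(L)=\ln\Big[\Big(\frac{\nu_\pi^2}{2\pi T}\Big)^{m/2}\int e^{-U_L/T}du\Big].$$

Here $du$ is Lebesgue measure for the norm $\sum|u_k|^2$. Locally uniformly in $L$, we have $U_L\ge c\sum_{k\ne0}|u_k|^2+cu_0^4$. This justifies the limits and derivatives below.

For even $N$, $\Phi(N)=N\varphi_N$. As $L\downarrow N$, two additional modes approach $\pm\pi$ and drop out of $V$ by Eq. (3). Their Gaussian integral cancels their prefactor. Hence $\Phi$ is continuous, and it is smooth between consecutive even integers.

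At fixed amplitudes, $Q\propto L^{-1}$ and $Q-V\propto L^{-2}$. Therefore

$$TL\,\Phi'(L)=\Big\langle\frac12\sum_kk(\partial_k\nu_k^2)|u_k|^2+2V-Q\Big\rangle. \tag{C1}$$

Comparison with (A2) gives the exact relation

$$\frac{\langle\mathcal JP\rangle}{NT^2}=\Phi'(N-)+g\varphi_N'. \tag{C2}$$

It remains to show that $\Phi'(N-)\to\varphi$. Between even integers,

$$L^2\partial_L^2V=6V-4Q\le6V,\qquad L^2\partial_L^2\nu_k^2\le6\mu_1k^2\le C\nu_k^2 .$$

The virial identity for $U_L$ then yields

$$\Phi''=T^{-2}\mathrm{Var}(\partial_LU_L)-T^{-1}\langle\partial_L^2U_L\rangle\ge-C/L .$$

At an even integer $N$, the two new modes change only the term $Q$ in (C1), because $\partial_k\nu_k^2$ vanishes at $\pm\pi$. They add to $\phi$ an independent Gaussian field of variance $2T/N\nu_\pi^2$. By (B1), $\langle Q\rangle$ changes by $O(1)$, so $\Phi'$ jumps by $O(1/N)$. For left derivatives and $L_1<L_2$ we conclude that

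$$\Phi'(L_2)-\Phi'(L_1)\ge-C(L_2-L_1+2)/L_1 .$$

Fix a small $\delta>0$ and take even integers $N_\pm=(1\pm\delta)N+O(1)$. Integrating the last inequality gives, for large $N$,

$$\frac{\Phi(N)-\Phi(N_-)}{N-N_-}-C\delta\le\Phi'(N-)\le\frac{\Phi(N_+)-\Phi(N)}{N_+-N}+C\delta .$$

Both quotients tend to $\varphi$. Letting $\delta\to0$ and using (C2) and (B3) proves Eq. (10).

## Appendix D: Proof of the scaling in the unpinned PISL

Here $\eta=-1$, $\mu_0=0$ and $q_n=\phi(n)$. The virial identity still gives $\langle V\rangle\le NT/4$. We first show that $m_2^2$ is of order $\ln N$.

For a unit vector $e$ orthogonal to the mode $\pi$, integration by parts gives

$$\langle(e\cdot q)(e\cdot\nabla U)\rangle=T,\qquad\langle(e\cdot\nabla U)^2\rangle=T\,e\cdot\langle\nabla^2U\rangle e .$$

As in Mermin's argument [20], the Schwarz inequality yields $\langle|u_k|^2\rangle\ge T/\lambda_k$, where $\lambda_k$ is the corresponding eigenvalue of $\langle\nabla^2U\rangle$. With $\theta=\pi-|k|$ and $\langle d_{n,r}^2\rangle\le4m_2$,

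$$\lambda_k=\nu_k^2+6\beta\sum_r\frac{\langle d_{n,r}^2\rangle}{r^2}(1-\cos r\theta)\le C(1+m_2)\theta .$$

Summing over $k$ gives $m_2(1+m_2)\ge c\ln N$.

For the reverse bound, put $A(\theta)=\langle\phi_{\pi-\theta}^4\rangle$ and $\bar A(\theta)=\theta^{-1}\int_0^\theta A$. Apply the virial identity only to the modes $\pi-\theta\le|k|<\pi$, of which there are at most $N\theta/\pi$. Dropping the nonnegative harmonic term, we obtain

$$\frac{\pi\beta}2\int_{\pi-\theta}^\pi\big\langle4\phi_\Lambda^3(\phi_\Lambda-\phi_{\pi-\theta})\big\rangle d\Lambda\le\frac{T\theta}\pi .$$

Since $4x^3(x-y)\ge x^4-y^4$, this implies $-\theta\bar A'=\bar A-A\le2T/\pi^2\beta$. Moreover, $\bar A(\pi)\le C$ and $\bar A(2\pi/N)=\langle\phi^4\rangle$. Integration gives $m_2^2\le\langle\phi^4\rangle\le C\ln N$.

In (A2) the harmonic term is now nonpositive, so

$$-\langle\mathcal JP\rangle\ge NT\Big(\frac{\pi^2\beta}2m_2^2-\frac T4\Big),\qquad\langle P^2\rangle\le\pi^2NTm_2 .$$

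With (A3), both sides of Eq. (12) are of order $Nm_2^3$. This proves Theorem 2.

## Appendix E: Proof of ballistic transport between thermostats

Let $\Omega$ be the operator on $\ell^2(\mathbb Z)$ with symbol $\nu_k^2$, and let $F$ be the nonlinear force. Then $|F_n|\le C\epsilon$ and $|F|\le C\epsilon|q|$. All constants below are uniform in $0\le\epsilon\le1$.

### 1. A polynomial energy bound

Let $\Omega_N$ be the restriction of $\Omega$ to the chain, and put $z=(\Omega_N^{1/2}q,p)$. Without $F$ and the noise, $\dot z=(\mathsf A-\mathsf D)z$, where $\mathsf A$ is antisymmetric and $0\le\mathsf D\le1$ is the friction.

The eigenvalues $\alpha_j$ of $\mathsf A$ are $\pm i\nu_k$ with $k=\pi j/(N+1)$. They are separated by at least $cN^{-2}$. In the eigenbasis, the friction at site 1 alone gives $\mathsf D_{jj}\ge cN^{-4}$.

Define the Hermitian matrix $Z$ by $Z_{jj}=0$ and $Z_{jl}=\mathsf D_{jl}/(\alpha_l-\alpha_j)$. Then $\|Z\|\le CN^3$ and $[Z,\mathsf A]=\mathsf D-\mathsf D_{\rm diag}$. For $\theta=N^{-11}$,

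$$\frac d{dt}z^*(1+\theta Z)z\le-\theta z^*\mathsf D_{\rm diag}z+\theta^2\|Z\|^2|z|^2\le-cN^{-15}|z|^2 .$$

The linear flow thus has norm at most $2\exp(-cN^{-15}t)$. Since $F$ is bounded, Duhamel's formula bounds all moments of the full process uniformly in time. Steady states therefore exist, and each satisfies

$$\langle|q|^2+|p|^2\rangle\le N^C. \tag{E1}$$

They also satisfy $\langle\mathcal Lf\rangle=0$ for polynomials $f$ and for $f=H$, where $\mathcal L$ is the generator of Eq. (8).

### 2. Entropy production

The choice $f=H$ gives $\sum\gamma_n\langle p_n^2\rangle=\sum\gamma_nT_n\le2T_H$. It follows that

$$\sigma:=\sum_n\gamma_n\Big(\frac{\langle p_n^2\rangle}{T_n}-1\Big)=J\Big(\frac1{T_L}-\frac1{T_H}\Big).$$

The drift has bounded derivatives and the noise is additive, so the density $\rho_t$ stays smooth and rapidly decreasing. Put $b_n=p_n+T_n\partial_{p_n}\ln\rho_t$. The Gibbs entropy $S(t)$ obeys the standard balance (cf. Ref. [14])

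$$\sum_n\frac{\gamma_n}{T_n}\mathbb E_t\,b_n^2=\dot S+\sum_n\gamma_n\Big(\frac{\mathbb E_t\,p_n^2}{T_n}-1\Big).$$

The moment bounds keep $S(t)$ bounded above. For linear functions $\xi_n(q,p)$ we have $\mathbb E_t\,b_n\xi_n=\mathbb E_t(p_n\xi_n-T_n\partial_{p_n}\xi_n)$. Time averaging and the Schwarz inequality give $\sigma\ge0$ and

$$\Big|\sum_n\gamma_n\langle p_n\xi_n-T_n\partial_{p_n}\xi_n\rangle\Big|^2\le\sigma\sum_n\gamma_nT_n\langle\xi_n^2\rangle. \tag{E2}$$

### 3. Energy near the ends

Call an operator *negligible* if its norm is $O(N^{-s})$ for every $s$, and write $\simeq$ for equality up to such an operator. By (E1), negligible operators contribute $o(1)$ to the averages below.

Call an operator *short-ranged* if its norm is $O(1)$ and its kernel is bounded by $C_s(1+|n-m|/\sqrt\ell)^{-s}$ for every $s$. Cutting such a kernel at distance $c\ell$ is a negligible change.

Let $\omega_n=\ell^{-1}(e^{-|n|/\ell}+e^{-|N+1-n|/\ell})$. On the chain, $0\le\omega_n-\gamma_n\le2e^{-\ell}$, so $\sum\omega_n\langle p_n^2\rangle\le C$. Stationarity of $\sum\omega_n(q_np_n+\gamma_nq_n^2/2)$ gives

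$$\sum\omega_n\langle q_n(\Omega q)_n\rangle=\sum\omega_n\langle p_n^2+q_nF_n\rangle .$$

The left side is at least $(\mu_0-C/\ell)\sum\omega_n\langle q_n^2\rangle$, and $F_n$ is bounded. Hence, for any short-ranged $X$,

$$\sum_n\omega_n\big\langle p_n^2+q_n^2+(Xq)_n^2\big\rangle\le C. \tag{E3}$$

For the last term, cut $X$ at distance $\ell$ and divide $\mathbb Z$ into blocks of length $\lceil\ell\rceil$. Only neighboring blocks are coupled, and $\omega$ varies by a bounded factor across them.

### 4. Balance of crystal momentum

Let $\chi_0$ be smooth and nondecreasing, equal to 0 below $1/3$ and to 1 above $2/3$. Define

$$\chi(y)=\chi_0\Big(\frac y\ell\Big)\chi_0\Big(\frac{N+1-y}\ell\Big),\qquad h(k)=k\,\chi_0\big(\sqrt\ell\,(\pi-|k|)\big).$$

Let $G$ have symbol $ih(k)$, and put $B=\frac12(\chi G+G\chi)$. Both operators are antisymmetric and short-ranged. Let $E_H$ and $E_L$ be the first and last $\lfloor\ell\rfloor$ sites. On these sets $\gamma_n\ge1/(e\ell)$.

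The rows of $B$ outside the chain are negligible. Stationarity of $p\cdot Bq$ therefore gives

$$\langle\Omega q\cdot Bq\rangle=\langle F\cdot Bq\rangle-\sum_n\gamma_n\langle p_n(Bq)_n\rangle+o(1). \tag{E4}$$

By (E2) and (E3), the friction term is $O(\sqrt\sigma)$.

Let $\mathsf w$ and $\mathsf w'$ be the maps from $\ell^2(\mathbb Z)$ to $L^2(\mathbb R)$ with kernels $w(y-n)$ and $w'(y-n)$. Then

$$F\cdot Bq=-\epsilon\int W'(v)\,\mathsf wBq\,dy,\qquad\|W'(v)\|_2\le C|q| .$$

Because $\hat w$ is supported in $[-\pi,\pi]$ and vanishes to infinite order at the endpoints, $\mathsf wG\simeq\mathsf w'$. This is the step that uses the absence of Umklapp processes. It gives

$$\mathsf wB\simeq\chi\mathsf w'+\tfrac12[\mathsf w,\chi]G+\tfrac12[\mathsf w',\chi].$$

The first term contributes $\int\chi W'(v)v'\,dy=-\int\chi'W(v)\,dy$. Since $|W'|\le C$ and $|W(v)|\le C|v|$,

$$|\langle F\cdot Bq\rangle|\le C\epsilon\,\big\langle\|\chi'\mathsf wq\|_1+\|[\mathsf w,\chi]Gq\|_1+\|[\mathsf w',\chi]q\|_1\big\rangle+o(1).$$

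The kernels of $\chi'\mathsf w$, $[\mathsf w,\chi]$ and $[\mathsf w',\chi]$ have $L^1(dy)$ norm at most $C/\ell$ for $n\in E_H\cup E_L$. Every other $n$ lies at distance at least $\ell/3$ from the support of $\chi'$, and the norm decays faster than any power of that distance. Thus (E3) bounds the right side by $C\epsilon+o(1)$, and

$$|\langle\Omega q\cdot Bq\rangle|\le C(\sqrt\sigma+\epsilon)+o(1). \tag{E5}$$

### 5. Pressure difference

Since $G$ commutes with $\Omega$, we have $\Omega q\cdot Bq=\frac12q\cdot RGq$ with $R=[\Omega,\chi]$. The nonzero entries of $R$ are

$$R_{n+1,n}=-R_{n,n+1}=\mu_1[\chi(n+1)-\chi(n)] .$$

Split $R=R_H+R_L$ into its parts at the two ends.

Let $M$ be $\Omega^{-1}R_HG$ with rows and columns restricted to $E_H$. The restriction is a negligible change, and $\|M\|\le C/\ell$. Stationarity of $p\cdot Mq$ gives

$$\langle q\cdot R_HGq\rangle=\langle p\cdot Mp\rangle+\langle F\cdot Mq\rangle-\sum_n\gamma_n\langle p_n(Mq)_n\rangle+o(1).$$

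By (E3), $\sum_{n\in E_H}\langle p_n^2+q_n^2\rangle\le C\ell$. The second term is therefore $O(\epsilon)$, and the third is $O(1/\ell)$. Taking $\xi_n=(Mp)_n/\gamma_n$ on $E_H$ in (E2) gives

$$\langle p\cdot Mp\rangle=T_H\,\mathrm{tr}M+O(\sqrt\sigma).$$

The increments of $\chi$ at the hot end sum to one, so

$$\mathrm{tr}M=2\mu_1\int_{-\pi}^\pi\frac{dk}{2\pi}\frac{h(k)\sin k}{\nu_k^2}+o(1)=2s_0+o(1).$$

The last step is an integration by parts, and $s_0>0$ is the constant of Appendix B. At the cold end the increments sum to $-1$, and $T_L$ replaces $T_H$. Combining both ends with (E5),

$$s_0(T_H-T_L)\le C(\sqrt\sigma+\epsilon)+o(1).$$

Choose $\epsilon_0=\min\{1,\,s_0(T_H-T_L)/2C\}$. Then $\sigma\ge c$, and hence $J\ge c$, for all large $N$. Equation (9) gives $J\le T_H$. This proves Theorem 3.
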